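\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ran}{\operatorname{Range}}

\begin{document}

\title{\bf Periodic waves in the fractional mKdV equation:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natali, Le and Pelinovsky stated theorems on the existence, Morse index and spectral stability of odd and even periodic waves in the modified Korteweg--de Vries (mKdV) equation with dispersion of order $\alpha\in(\frac12,2]$. We give elementary proofs that use neither an extension problem nor a Hamiltonian index theorem. The even theorem is proved in full, with one hypothesis removed. The odd theorem is proved in full for $\alpha\in[1,2]$, and for $\alpha<1$ at every wave of Morse index two. Some restriction is necessary: at zero speed and for $\alpha$ close to $\frac12$, the Morse index is three and the stated stability criterion is false.
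\end{abstract}

\section{Introduction}

This paper concerns real solutions on the circle $\T=\mathbb{R}/2\pi\mathbb{Z}$ of
\begin{equation}\label{stat}
D^\alpha\psi+c\psi=2\psi^3,\qquad \tfrac12<\alpha\le2,
\end{equation}
where $D^\alpha e^{inx}=|n|^\alpha e^{inx}$.

\begin{definition}
A solution of \eqref{stat} is single-lobe if it has exactly one local maximum and one local minimum on $\T$.
\end{definition}

Each solution gives a wave $\psi(x-ct)$ of the fractional mKdV equation $u_t+6u^2u_x-D^\alpha u_x=0$. Solutions are critical points of the action
\[
G(u)=\tfrac12\cB(u)-\tfrac12\|u\|_{L^4}^4,\qquad \cB(u):=\|D^{\alpha/2}u\|_{L^2}^2+c\|u\|_{L^2}^2 .
\]
The ones studied here come from the problem
\begin{equation}\label{min}
q:=\inf\{\cB(u):\ \|u\|_{L^4}=1\},
\end{equation}
posed over the odd or over the even functions in $H^{\alpha/2}(\T)$. The Hessian of $G$ at $\psi$ is
\[
\cL=D^\alpha+c-6\psi^2 .
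\]
We write $n(\cL)$ for its number of negative eigenvalues and $z(\cL)$ for the dimension of its kernel.

\begin{definition}
The wave has instability index $k$ if the spectrum of $\partial_x\cL$ in $L^2(\T)$ off the imaginary axis consists of $k$ positive eigenvalues, counted with algebraic multiplicity, and their negatives. It is spectrally stable if $k=0$.
\end{definition}

For $\alpha=2$ the waves are elliptic functions, and their stability was studied in \cite{Ang,DK}. The fractional case is the subject of Theorems 1.3 and 1.6 of Natali, Le and Pelinovsky \cite{NLP}. Their argument imports two substantial tools. The first is the nodal bound of Hur and Johnson \cite{HJ} for the first three eigenfunctions of $\cL$. It follows Frank and Lenzmann \cite{FL} and rests on a degenerate elliptic extension, Courant's nodal domain theorem and plane topology. The second is Hamiltonian index theory \cite{HK,Pel}. It is applied through $2\times2$ matrices of constraints, with separate treatment of the singular cases.

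We replace the first tool by Lemma \ref{two}, which needs only the log-convexity of the kernel of $D^\alpha$. We replace the second by a splitting into even and odd parts, after which the constraints can be imposed one at a time. The results are as follows.

\begin{theorem}[Odd periodic wave]\label{odd}
Let $\alpha\in(\frac12,2]$ and $c_0>-1$. For $c=c_0$, a multiple $\psi_0$ of some minimizer of \eqref{min} over odd functions is a single-lobe solution of \eqref{stat} that is even about $\pm\pi/2$. Every such wave has the following properties.
\begin{itemize}
\item[(a)] Suppose that $n(\cL)=2$. Then $\psi_0$ lies on a $C^1$ branch $c\mapsto\psi(\cdot,c)\in H^\alpha_{\rm odd}$ of solutions, and $z(\cL)=1$ if $1\in\Ran(\cL)$. The instability index is $k_0+k_1$, where
\[
k_0=\begin{cases}0&\text{if }1\in\Ran(\cL)\text{ and }\sigma_0\le0,\\ 1&\text{otherwise,}\end{cases}
\qquad
k_1=\begin{cases}0&\text{if }\frac{d}{dc}\|\psi\|_{L^2}^2\ge0,\\ 1&\text{otherwise,}\end{cases}
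\]
and $\sigma_0:=\langle\cL^{-1}1,1\rangle$.
\item[(b)] We have $n(\cL)=2$ for all $c_0$ if $\alpha\ge1$. We also have $n(\cL)=2$ for all $\alpha$ if $c_0<c_*$, where $c_*>-1$ is an absolute constant.
\item[(c)] If $c_0=0$ and $\alpha$ is close enough to $\frac12$, then $n(\cL)=3$, $k_0=0$, and the wave is unstable. If it lies on a $C^1$ branch of odd solutions, its instability index is $k_0+k_1+1$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{NLP} asserts, for all $\alpha$ and $c_0$, that $n(\cL)=2$ and that the conclusions of (a) hold, with no stability claim when $k_0=k_1=1$. Parts (a) and (b) prove it for $\alpha\ge1$ and also settle the omitted case. By part (c), both its Morse index and its stability criterion are false for some $\alpha<1$, so it cannot be proved on the whole stated range. Remark \ref{gap} locates the error.
\end{remark}

\begin{theorem}[Even periodic wave]\label{even}
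Let $\alpha\in(\frac12,2]$ and $c_0>\frac12$. For $c=c_0$, a multiple $\psi_0$ of some minimizer of \eqref{min} over even functions is a single-lobe solution of \eqref{stat}. It has $n(\cL)=1$, and $z(\cL)=1$ if $1\in\Ran(\cL)$. Let $a_0$ be the mean of $\psi_0$, let $\omega_0=c_0-6a_0^2$, and let $\Pi_0$ denote subtraction of the mean. Near $(\omega_0,a_0)$ there is a $C^1$ family $(\omega,a)\mapsto\phi\in H^\alpha_{\rm even}$ of zero-mean solutions of
\begin{equation}\label{phi}
D^\alpha\phi+\omega\phi=2\Pi_0(\phi^3+3a\phi^2)
\end{equation}
passing through $\phi_0=\psi_0-a_0$. The instability index of $\psi_0$ is $0$ if $\partial_\omega\|\phi\|_{L^2}^2\ge0$ and $1$ if $\partial_\omega\|\phi\|_{L^2}^2<0$.
\end{theorem}

\begin{remark}
This is Theorem 1.6 of \cite{NLP} without its hypothesis $\omega_0>-1$.
\end{remark}

Section 2 develops the tools for both families and proves Theorem \ref{odd}(a). Section 3 proves parts (b) and (c). For $1\le\alpha<2$ it adapts a convexity argument that Jiang, Zeng and Zhou \cite{JZZ} recently used for positive solutions on the line. Section 4 proves Theorem \ref{even} and does not depend on Section 3. Section 5 says what remains open.

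\section{Odd periodic waves}

Let $\cQ$ be the quadratic form of $\cL$ on $H^{\alpha/2}$. For a subspace $X\subset L^2$, let $n(X)$ be the largest dimension of a subspace of $X\cap H^{\alpha/2}$ on which $\cQ$ is negative definite.

For $\alpha<2$ we use the standard formula (see \cite{RS})
\[
D^\alpha u(x)={\rm p.v.}\!\int_\T K(x-y)[u(x)-u(y)]\,dy,\qquad K(x)=\gamma\sum_{n\in\mathbb Z}|x+2\pi n|^{-1-\alpha},
\]
where $\gamma=\gamma(\alpha)>0$. Whatever the potential, it gives
\begin{equation}\label{disjoint}
\cQ(f,g)=-\iint K(x-y)f(x)g(y)\,dx\,dy\qquad\text{for Lipschitz $f,g$ with }fg\equiv0 .
\end{equation}
Writing each power as a Laplace integral and summing, we find
\[
K(x)=\frac{\gamma}{\Gamma(1+\alpha)}\int_0^\infty\frac{\cosh\mu(\pi-x)}{\sinh\mu\pi}\,\mu^\alpha\,d\mu,\qquad 0<x<2\pi .
\]
This has three consequences.
\begin{itemize}
\item[(K1)] $K(x-y)>K(x+y)$ for $x,y\in(0,\pi)$, since $K$ decreases with the distance to $0$ in $\T$.
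\item[(K2)] $(\log K)''>0$ on $(0,2\pi)$, by the Cauchy--Schwarz inequality.
\item[(K3)] $\int_0^\pi\!\int_0^\pi K(x+y)f(x)f(y)\,dx\,dy>0$ for Lipschitz $f\not\equiv0$ with $f(0)=f(\pi)=0$. Indeed, $2\cosh\mu(\pi-x-y)=\sum_\pm e^{\pm\mu(\pi/2-x)}e^{\pm\mu(\pi/2-y)}$, and the Laplace transform is injective. This is the usual reflection positivity, as in \cite{FLieb}.
\end{itemize}

Beyond textbook facts we quote one result, the periodic P\'olya--Szeg\H{o} inequality \cite[Lemma A.1]{CJ}, \cite{CCM}. Let $0<\alpha\le2$, let $u\in H^{\alpha/2}$ be real and continuous, and let $u^*$ be the even function that is nonincreasing on $[0,\pi]$ and equimeasurable with $u$. Then
\begin{equation}\label{PS}
\|D^{\alpha/2}u^*\|_{L^2}\le\|D^{\alpha/2}u\|_{L^2}.
\end{equation}
No sign condition is needed, since a constant may be added to $u$.

We construct both families at once, by the same direct method as in \cite{NLP}.

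\begin{theorem}\label{exist}
Consider \eqref{min} over odd functions with $c>-1$, or over even functions with $c>\frac12$. Minimizers exist. Each has a multiple $\psi$ that is a smooth nonconstant solution of \eqref{stat}, with $q=2\|\psi\|_{L^4}^2$, and $\cQ$ has index one on the class in question. After a translation by $\pi/2$ in the odd case, one such $\psi$ is even and nonincreasing on $[0,\pi]$. It satisfies $\psi(\pi-x)=-\psi(x)$ in the odd case and $\psi\ge0$ in the even case.
\end{theorem}

\begin{proof}
On either class, $\cB^{1/2}$ is equivalent to the norm of $H^{\alpha/2}$, which embeds compactly in $L^4$. So a minimizer $u$ exists, $q>0$, and $\psi=\sqrt{q/2}\,u$ solves \eqref{stat} weakly.

By H\"older's inequality, the sequence $\hat\psi$ of Fourier coefficients is in $\ell^{4/3}$. Fix $\beta\in(\frac12,\alpha)$. If $\hat\psi\in\ell^{1/\theta}$ with $\frac34\le\theta<1$, then \eqref{stat} and the inequalities of Young and H\"older improve $\theta$ to $\min(1,3\theta-2+\beta)\ge\min(1,\theta+\beta-\frac12)$. Hence $\hat\psi\in\ell^1$. For $s\ge0$, the space $\ell^1$ with weight $(1+|n|)^s$ is a convolution algebra, so \eqref{stat} improves $s$ to $s+\alpha$. Thus $\psi$ is smooth.

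Expanding $\cB(\psi+th)\ge q\|\psi+th\|_{L^4}^2$ to second order gives $\cQ(h)\ge0$ for all $h\perp\psi^3$ in the class. Since $\cQ(\psi)=-4\|\psi\|_{L^4}^4$, the index is one. A constant $\psi$ in the even case would give $\cQ(\cos x)=\pi(1-2c)<0$ with $\cos x\perp\psi^3$, which is impossible.

In the even case, $|u|^*$ is again a minimizer by \eqref{PS}. In the odd case $u$ and $-u$ are equimeasurable, so $u^*(\pi-x)=-u^*(x)$. Then $u^*(\cdot-\pi/2)$ is odd, and it is a minimizer by \eqref{PS}.
\end{proof}

From now on $\psi$ is the even, monotone profile of Theorem \ref{exist}, and parity refers to its crest $x=0$. The odd wave is $\psi_0=\pm\psi(\cdot-\pi/2)$. The lemmas of this section apply to both families. The first is the familiar Perron--Frobenius property \cite{FL,HJ}.

\begin{lemma}\label{PF}
On odd functions, $\cL\ge0$ and the kernel is spanned by $\psi'$. Moreover $\psi'<0$ on $(0,\pi)$, so $\psi$ is single-lobe.
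\end{lemma}

\begin{proof}
Let $v$ be any eigenfunction for the lowest odd eigenvalue. We claim that $v$ has no zero in $(0,\pi)$. This is classical for $\alpha=2$. For $\alpha<2$, let $v_\pm$ be the odd extensions of the positive and negative parts of $v|_{(0,\pi)}$. If both are nonzero, then $\cQ(v_+,v_-)<0$ by \eqref{disjoint} and (K1). So $v_++v_-$ has a smaller Rayleigh quotient than $v$, which is impossible. Thus we may take $v\ge0$ on $(0,\pi)$. A zero $x_0\in(0,\pi)$ would give
\[
0=D^\alpha v(x_0)=-\int_0^\pi[K(x_0-y)-K(x_0+y)]v(y)\,dy<0 .
\]
This proves the claim. Hence the lowest odd eigenvalue is simple and $\langle v,\psi'\rangle\ne0$. Since $\cL\psi'=0$, the function $\psi'$ is a multiple of $v$.
\end{proof}

The next lemma is the main simplification. The bound on sign changes that it contains is due to \cite{FL,HJ}, but the proof below stays on the circle. Following zeros along a deformation is a classical device, used for fractional operators in \cite{FLS}. Inequality \eqref{minor} is an analogue of the positivity of circular minors for planar networks \cite{CIM}.

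\begin{lemma}\label{two}
Let $V\in C^\infty(\T)$ be real. Every real eigenfunction for the second eigenvalue of $D^\alpha+V$ has exactly two zeros on $\T$, both simple.
\end{lemma}

\begin{proof}
Call a function \emph{good} if it has exactly two zeros, both simple. Let $\Sigma$ be the set of pairs $(t,u)$, where $t\in[0,1]$ and $u$ is a real $L^2$-normalized eigenfunction for the second eigenvalue $\lambda_2(t)$ of $D^\alpha+tV$. The function $\lambda_2$ is continuous and these $u$ are bounded in every $H^s$. So $\Sigma$ is compact in $[0,1]\times C^1$.

The good pairs form an open subset of $\Sigma$, and it suffices to show that this subset is closed. Indeed, each fibre of $\Sigma$ is a connected sphere or a pair $\pm u$, so it is then entirely good or entirely bad. The good and the bad values of $t$ form two disjoint compact sets covering $[0,1]$. The value $t=0$ is good, since there $u$ is a multiple of $\cos(x-x_0)$. Hence $t=1$ is good.

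So let $(t,u)$ be a limit of good pairs. Then $u\ge0$ on an arc, possibly degenerate, and $u\le0$ on its complement. A $C^1$ limit of good functions with only simple zeros is good, so we need only exclude a double zero. For $\alpha=2$ this is ODE uniqueness. Let $\alpha<2$, and suppose after a translation that $u(0)=u'(0)=0$. The eigenvalue equation and its derivative give $D^\alpha u(0)=D^\alpha u'(0)=0$. In particular,
\begin{equation}\label{Ku}
\int_0^{2\pi}Ku\,dx=0,
\end{equation}
so $u$ takes both signs. On $(0,2\pi)$ it changes sign once or twice.

\emph{Case 1: one change, at $x_0$.} Then $u$ has weakly opposite signs on the two sides of $0\in\T$, so $u''(0)=0$. Therefore $0=D^\alpha u'(0)=-\int_0^{2\pi}Ku'=\int_0^{2\pi}K'u$, where the integrals converge absolutely. Together with \eqref{Ku}, this gives
\[
\int_0^{2\pi}\Big[\frac{K'(x)}{K(x)}-\frac{K'(x_0)}{K(x_0)}\Big]K(x)u(x)\,dx=0 .
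\]
By (K2) the integrand has one sign and is not identically zero, a contradiction.

\emph{Case 2: two changes.} Then $\pm u=u_1-u_2+u_3$, where the $u_i\ge0$ are nonzero Lipschitz functions supported in three consecutive subintervals of $[0,2\pi]$. Put
\[
m_i=\int Ku_i\,dx,\qquad k_{ij}=\iint K(x-y)u_i(x)u_j(y)\,dx\,dy\quad(i\ne j).
\]
By \eqref{Ku}, $m_2=m_1+m_3$. For $0<x<y<z<2\pi$, (K2) and the symmetry $K(x)=K(2\pi-x)$ give
\begin{equation}\label{minor}
K(y)K(z-x)<K(z)K(y-x),\qquad K(y)K(z-x)<K(x)K(z-y).
\end{equation}
Integrating against $u_1(x)u_2(y)u_3(z)$, we get $m_2k_{13}<m_3k_{12}$ and $m_2k_{13}<m_1k_{23}$.

Let $\cQ_t$ be the form of $D^\alpha+tV-\lambda_2(t)$. We have $\cQ_t(u_i,u)=0$, and $\cQ_t(u_i,u_j)=-k_{ij}$ for $i\neq j$ by \eqref{disjoint}. Hence, for $(a,b)\ne(0,0)$,
\begin{align*}
\cQ_t(au_1+bu_3)&=k_{13}(a-b)^2-k_{12}a^2-k_{23}b^2\\
&<k_{13}\Big[(a-b)^2-(m_1+m_3)\Big(\frac{a^2}{m_3}+\frac{b^2}{m_1}\Big)\Big]\le0
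\end{align*}
by the Cauchy--Schwarz inequality. This puts two eigenvalues strictly below $\lambda_2(t)$, a contradiction.
\end{proof}

\begin{corollary}\label{mean}
Let $V$ be smooth, even and strictly increasing on $[0,\pi]$, with $n(D^\alpha+V)=1$. Then every nonzero even $h$ in the kernel of $D^\alpha+V$ has $\langle h,1\rangle\ne0$. By rescaling, the same holds on $\mathbb R/\pi\mathbb Z$ with $[0,\pi/2]$ in place of $[0,\pi]$.
\end{corollary}

\begin{proof}
By Lemma \ref{two}, $h$ changes sign exactly at two points $\pm x_0$, so $\langle h,V-V(x_0)\rangle\ne0$. On the other hand, $\langle h,V\rangle=\langle h,(D^\alpha+V)1\rangle=0$.
\end{proof}

We turn to stability. The next lemma is an instance of the count for separable Hamiltonian systems \cite{LZ}, and the one after it is the one-constraint case of a standard formula \cite{KP}. Both have short direct proofs.

\begin{lemma}\label{count}
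The wave has instability index $n(Y)$, where $Y$ is the space of even functions orthogonal to $1$ and $\psi$.
\end{lemma}

\begin{proof}
The operator $\partial_x\cL-\lambda:H^{1+\alpha}\to L^2$ is a compact perturbation of the isomorphism $\partial_xD^\alpha+1$. So the spectrum consists of eigenvalues.

Let $Z$ be the space of odd functions orthogonal to $\psi'$. The odd antiderivative $\partial_x^{-1}$ maps $Y$ onto $Z\cap H^1$, and $\cL$ is positive definite on $Z$ by Lemma \ref{PF}. Put
\[
S=(\cL|_Z)^{-1}\partial_x^{-1},\qquad \cM(e,g)=\langle Se,\partial_x^{-1}g\rangle .
\]
The Hermitian form $\cM$ is bounded on $Y$, and $\cM(e,e)>0$ for $e\ne0$.

Let $\lambda\ne0$. For a function with even part $e$ and odd part $o$, the eigenvalue problem reads
\[
\partial_x\cL o=\lambda e,\qquad \partial_x\cL e=\lambda o .
\]
The first equation says that $e\in Y$ and $o=\lambda Se+\kappa\psi'$ for some scalar $\kappa$. The $\psi'$-component of the second determines $\kappa$, and its $Z$-component says that
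\begin{equation}\label{pencil}
\cQ(e,g)+\lambda^2\cM(e,g)=0\qquad\text{for all }g\in Y\cap H^{\alpha/2}.
\end{equation}
Solutions of \eqref{pencil} are smooth by bootstrapping, so they correspond bijectively to the elements of the eigenspace. Taking $g=e$ shows that $\lambda^2$ is real. Real $\lambda\ne0$ have no Jordan chains. Indeed, for a generalized eigenfunction with even part $e_1$, the same elimination gives $(\cQ+\lambda^2\cM)(e_1,g)=-2\lambda\cM(e,g)$, and $g=e$ yields $\cM(e,e)=0$.

By the min--max principle, the eigenvalues of the form $\cQ+\tau\cM$ on $Y$ are continuous and strictly increasing in $\tau\ge0$. They are all positive for large $\tau$. Otherwise there would be unit vectors $e_m$ with $(\cQ+m\cM)(e_m,e_m)\le0$. These are bounded in $H^{\alpha/2}$, so a subsequence would converge in $L^2$ to a unit vector $e$ with $\cM(e,e)=0$. Thus each of the $n(Y)$ eigenvalues that are negative at $\tau=0$ vanishes at exactly one $\tau=\lambda^2>0$, and no other eigenvalue vanishes for $\tau>0$.
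\end{proof}

Let $X_0$ be the space of even functions with zero mean, and let $X_\pm$ be the spaces of even functions with $f(x+\pi)=\pm f(x)$.

\begin{lemma}\label{constraint}
Let $X$ be one of $L^2_{\rm even}$, $X_0$, $X_\pm$, let $A$ be the self-adjoint operator of $\cQ$ on $X$, and let $0\ne g\in X$. If $Aw=g$ for some $w$ with $\langle w,g\rangle\le0$, then $n(X\cap g^\perp)=n(X)-1$. Otherwise $n(X\cap g^\perp)=n(X)$.
\end{lemma}

\begin{proof}
If $Aw=g$ and $\langle w,g\rangle\ne0$, the splitting $X=\mathbb Rw\oplus(X\cap g^\perp)$ is $\cQ$-orthogonal and $\cQ(w)=\langle w,g\rangle$. If $g\notin\Ran(A)$, the same splitting holds with some $w\in\ker A$, and $\cQ(w)=0$.

Finally, let $Aw=g$ and $\langle w,g\rangle=0$. Take a maximal negative subspace $N$ of $X\cap g^\perp$, and a vector $f$ that is $\cQ$-orthogonal to $N$ with $\langle f,g\rangle=1$. Then $f-tw$ is $\cQ$-orthogonal to $N$, and $\cQ(f-tw)=\cQ(f)-2t<0$ for large $t$. So the constraint lowers the index, and one constraint lowers it by at most one.
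\end{proof}

Until Section 4, $\psi$ is the profile of the odd wave. Since $\psi^2$ is $\pi$-periodic, $\cL$ preserves $X_+$ and $X_-$. The class of the variational problem has become
\[
\mathcal C=\{f:\ f(\pi-x)=-f(x)\}=X_-\oplus\{\text{odd $\pi$-periodic functions}\}.
\]
We have $\psi\in X_-$, $|\psi|\in X_+$ and $\cQ(|\psi|)\le\cQ(\psi)<0$. So Theorem \ref{exist} and Lemma \ref{PF} give
\begin{equation}\label{split}
n(X_-)=1,\qquad n(\cL)=1+n(X_+)\ge2 .
\end{equation}
Suppose that $\psi$ lies on a $C^1$ branch of solutions in $\mathcal C$, so that $\cL\partial_c\psi=-\psi$. We have $Y=(X_+\cap1^\perp)\oplus(X_-\cap\psi^\perp)$. Applying Lemma \ref{constraint} to each summand, we obtain
\begin{equation}\label{formula}
n(Y)=[\,n(X_+)-1+k_0\,]+k_1=n(\cL)-2+k_0+k_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{odd}(a)]
We first show that $\cL$ has no kernel in $X_-$. For $\alpha=2$ this is classical and is recalled in Section \ref{local}. Let $\alpha<2$, and suppose that $0\ne h\in X_-$ and $\cL h=0$. Then $\cQ\le0$ on the plane spanned by $\psi$ and $h$. Multiplication by $\operatorname{sgn}\cos x$ maps this plane into $X_+$, replacing odd reflection about $\pm\pi/2$ by even reflection. By \eqref{disjoint} and (K3), it strictly lowers $\cQ$ on nonzero functions. Hence $n(X_+)\ge2$, whereas $n(X_+)=1$ by \eqref{split}.

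Since $\psi'\notin\mathcal C$, Lemma \ref{PF} now shows that $\cL:H^\alpha\cap\mathcal C\to\mathcal C$ is invertible. As $H^\alpha$ is an algebra, the implicit function theorem gives the branch. Lemma \ref{count} and \eqref{formula} give the instability index.

On $\pi$-periodic functions $\cL$ has one negative eigenvalue, and $c-6\psi^2$ increases strictly on $[0,\pi/2]$. If $1\in\Ran(\cL)$, the kernel is orthogonal to $1$, so it meets $X_+$ trivially by Corollary \ref{mean}. Thus $z(\cL)=1$.
\end{proof}

\section{Morse index of odd periodic waves}

By \eqref{split}, it remains to compute $n(X_+)$. The first three subsections prove Theorem \ref{odd}(b), and the last proves Theorem \ref{odd}(c).

\subsection{Small-amplitude waves}

A function $h\in X_+\cap1^\perp$ has only frequencies $|n|\ge2$. The embedding $H^{1/4}\subset L^4$ therefore gives $\cB(h)\ge\delta\|h\|_{L^4}^2$ with an absolute $\delta>0$. By H\"older's inequality, $\cQ(h)\ge(\delta-3q)\|h\|_{L^4}^2$. Testing \eqref{min} with a multiple of $\sin x$ gives $q\le C(1+c)$. Hence $n(X_+)=1$ when $1+c$ is below an absolute constant.

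\subsection{The local case}\label{local}

Let $\alpha=2$. The periodic eigenvalues of a Hill operator satisfy $\lambda_1<\lambda_2\le\lambda_3<\lambda_4\le\cdots$, and the eigenfunctions of $\lambda_j$ have exactly $2\lfloor j/2\rfloor$ zeros per period \cite[Chapter 8]{CL}. Since $\psi'$ has two zeros and $n(\cL)\ge2$, we get $\lambda_2<\lambda_3=0<\lambda_4$. Thus $n(\cL)=2$ and the kernel is spanned by $\psi'$.

\subsection{The case $1\le\alpha<2$}

We deform each lobe of $\psi$ by the height interpolation of Delgadino, Yan and Yao \cite{DYY}. The convexity of the energy of a single lobe (Step 2) is due to \cite{JZZ}, and we reprove it. What is added here is the opposite deformation of neighbouring lobes and the control of their interaction.

\begin{proposition}
Let $1\le\alpha<2$. Then $\cQ(h)\ge0$ for every smooth $h\in X_+$ with $h\perp|\psi|$. Consequently $n(X_+)=1$.
\end{proposition}

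\begin{proof}
\emph{Step 1: the deformation.} On $I=[-\frac\pi2,\frac\pi2]$ put
\[
\rho=\psi^2,\qquad w(r)=\frac2r\int_0^r\psi h\,dx,\qquad v_1=\frac{w'}{\rho'},\qquad v_2=\frac w\rho .
\]
Case 1 in the proof of Lemma \ref{two} does not use the position of the eigenvalue. Applied to $u=\psi'$, it gives $\psi''(0)\ne0$. So the zeros $0,\pm\frac\pi2$ of $\rho'$ are simple. Since $w'(0)=w(\frac\pi2)=w'(\frac\pi2)=0$, both $v_1$ and $v_2$ are smooth and even on $I$.

Fix $C>v_1(\frac\pi2)^2$. For small $t>0$ and $|s|\le t$, define
\[
R_s(r)=\frac{(1-Ct^2)\,r}{1+sv_1(r)},\qquad \rho_s=\rho+sw,\qquad u_s(R_s(r))=\sqrt{\rho_s(r)}=\psi(r)\sqrt{1+sv_2(r)},
\]
and let $u_s=0$ outside $R_s(I)$. Since $\rho_s'=(1+sv_1)\rho'$, the function $u_s$ is even, Lipschitz and nonincreasing on $[0,\infty)$. For the same reason, the measure $d\nu=R_s|\rho_s'|\,dr$ on $[0,\frac\pi2]$ does not depend on $s$. We have
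\begin{equation}\label{layers}
\int u_s^2=2\int d\nu,\qquad \int u_s^4=4\int\rho_s\,d\nu,\qquad |u_s'(x)|\,dx=\frac{d\nu}{2R_s\sqrt{\rho_s}}\ \text{ at }x=R_s(r).
\end{equation}
Put
\[
U_s(x)=\sum_{n\in\mathbb Z}(-1)^nu_{(-1)^ns}(x-n\pi).
\]
By the choice of $C$, neighbouring lobes are separated by gaps of positive length $O(t^2)$. By \eqref{layers}, the $L^2(\T)$ and $L^4(\T)$ norms of $U_s$ do not depend on $s$. The function $T(s)=\|D^{\alpha/2}U_s\|_{L^2}^2$ is even, because $U_{-s}=-U_s(\cdot+\pi)$. Steps 2 and 3 show that it is convex, so $G(U_t)\ge G(U_0)$.

Now $U_s'-\psi'$ is $O(t)$ on the lobes and $O(1)$ on the gaps. Hence $(U_t-\psi)/t$ and $(U_0-\psi)/t$ are bounded in $H^1$. Since $rv_1\psi'+\frac12v_2\psi=(rw)'/(2\psi)=h$, they converge almost everywhere to $h$ and $0$ as $t\to0$. By compactness they converge in $H^{\alpha/2}$. As $G'(\psi)=0$, we conclude that
\[
0\le G(U_t)-G(U_0)=\tfrac12t^2\cQ(h)+o(t^2).
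\]

To prove convexity, we unfold the circle:
\begin{equation}\label{unfold}
\frac{T(s)}{\gamma}=\sum_\pm\bigg[J(u_{\pm s})-\sum_{n\ne0}(-1)^n\iint_{\mathbb R^2}\frac{u_{\pm s}(x)\,u_{\pm(-1)^ns}(y)}{|x-y-n\pi|^{1+\alpha}}\,dx\,dy\bigg],
\end{equation}
where $J(u)=\iint_{x<y}(u(y)-u(x))^2(y-x)^{-1-\alpha}\,dx\,dy$.

\emph{Step 2: one lobe.} For even, Lipschitz, compactly supported $u$,
\[
J(u)=\frac4\alpha\iint_{0<y<x}u'(x)u'(y)\int_{x-y}^{x+y}\tau^{-\alpha}\,d\tau\,dx\,dy .
\]
For $\alpha>1$ this follows by writing $u(y)-u(x)=\int_x^yu'$ and applying Fubini's theorem. For $\alpha=1$ it follows by continuity. The inner integral is a series in $x^{-\alpha-j}y^{j+1}$, over even $j\ge0$, with positive coefficients. By \eqref{layers}, $J(u_s)$ is therefore a superposition, with positive weights independent of $s$, of the functions
\[
F(s)=R_s(r)^{-1-\alpha-j}\,R_s(\tilde r)^{\,j}\,\rho_s(r)^{-1/2}\rho_s(\tilde r)^{-1/2},\qquad 0<\tilde r<r<\tfrac\pi2 .
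\]
Each has the form $l_0^{a_0}\prod_{i=1}^3l_i^{-a_i}$, where the $l_i$ are positive affine functions of $s$, $a_i\ge0$, and $a_0-\sum_{i\ge1}a_i=\alpha\ge1$. Put $\xi_i=l_i'/l_i$ and $\eta=F'/F$. Then $a_0\xi_0=\eta+\sum_{i\ge1}a_i\xi_i$, and the Cauchy--Schwarz inequality gives
\[
F''/F=\eta^2+\sum_{i\ge1}a_i\xi_i^2-a_0\xi_0^2\ge0 .
\]

\emph{Step 3: the interaction.} For even $j\ge0$ let
\[
A_j(s)=\int x^ju_s\,dx=\frac1{j+1}\int R_s^{\,j}\rho_s^{-1/2}\,d\nu .
\]
Expand the kernels in \eqref{unfold} in powers of $x$ and $y$. The series converge absolutely because the lobes are separated, and the odd moments vanish. We also have $\sum_{n\,\rm odd}|n|^{-p}=(2^p-1)\sum_{0\ne n\,\rm even}|n|^{-p}$. So the interaction terms form a series, with positive coefficients, in the functions
\[
\Phi(s)=\sum_\pm\big[\Lambda\,A_j(\pm s)A_k(\mp s)-A_j(\pm s)A_k(\pm s)\big],\qquad \Lambda=2^{1+\alpha+N}-1,\quad N=j+k .
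\]
The integrand of $A_j$ depends on $s$ through $F=l_1^{-j}l_2^{-1/2}$, where $l_i=1+sv_i$. In the notation of Step 2, $F''/F=\eta^2+j\xi_1^2+\frac12\xi_2^2\ge\frac{2j+3}{2j+1}\eta^2$. By the Cauchy--Schwarz inequality, $(A_j')^2\le\beta A_jA_j''$ with $\beta=\frac{2N+1}{2N+3}$, and the same holds for $A_k$. Each product $fg$ in $\Phi$ thus satisfies $|2f'g'|\le\beta(f''g+fg'')$. Consequently
\[
\Phi''(s)\ge(1-\beta)\sum_\pm A_j''(\pm s)\big[\Lambda A_k(\mp s)-(2N+2)A_k(\pm s)\big]+(j\leftrightarrow k).
\]
For small $t$, uniformly in $j$ and $k$, we have $A_k(\pm s)\le(\frac65)^{N+1}A_k(\mp s)$. Finally, $\Lambda\ge2^{N+2}-1\ge(2N+2)(\frac65)^{N+1}$ for all $N\ge0$. Hence $\Phi''\ge0$.
\end{proof}

\subsection{Waves of index three near $\alpha=\frac12$}

As $\alpha\downarrow\frac12$ the quartic term becomes Sobolev critical. A Pohozaev identity then forces the wave with $c=0$ to concentrate, as is familiar from critical elliptic problems \cite{BN}. The constant function becomes an additional negative direction.

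\begin{proof}[Proof of Theorem \ref{odd}(c)]
Let $c=0$ and $\alpha=\frac12+\varepsilon$ with $0<\varepsilon\le\frac1{12}$. Limits are taken as $\varepsilon\to0$, and constants do not depend on $\varepsilon$. Write $\psi=\sum_{n\,\rm odd}b_ne^{inx}$ with $b_{-n}=b_n\in\mathbb R$. The embedding $H^{1/4}\subset L^4$ and the test function $\sin x$ bound $q$ from both sides. Since $q=2\|\psi\|_{L^4}^2$ and $\cB(\psi)=2\|\psi\|_{L^4}^4$, we have
\begin{equation}\label{bounds}
\|\psi\|_{L^4}\ge C^{-1},\qquad \sum|n|^\alpha b_n^2\le C .
\end{equation}
Also $\pi nb_n=\int_0^\pi|\psi'|\sin nx\,dx$ and $|\sin nx|\le|n|\sin x$ on $[0,\pi]$, so $|b_n|\le b_1$.

\emph{Step 1: $m:=\int_\T|\psi|^3\to0$.} Multiply $D^\alpha\psi=2\psi^3$ by $e^{2ix}(\psi'+\frac i2\psi)$ and integrate. The right side is the derivative of $\frac12e^{2ix}\psi^4$, so
\[
\sum_{n\,\rm odd}(n+\tfrac12)|n+2|^\alpha b_nb_{n+2}=0 .
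\]
Pairing $n$ with $-n-2$, we obtain
\begin{equation}\label{poh}
\tfrac12b_1^2=\sum_{n=1,3,\dots}d_n(\alpha)\,b_nb_{n+2},\qquad d_n(\alpha)=(n+\tfrac12)(n+2)^\alpha-(n+\tfrac32)n^\alpha .
\end{equation}
Here
\begin{gather*}
d_n(\tfrac12)=\big[(2n+1)\sqrt{n+2}+(2n+3)\sqrt n\,\big]^{-1},\\
0\le d_n(\alpha)-n^\varepsilon d_n(\tfrac12)=(n+\tfrac12)\sqrt{n+2}\,[(n+2)^\varepsilon-n^\varepsilon]\le6\varepsilon n^\alpha .
\end{gather*}
Since $d_1(\frac12)<\frac1{10}$ and $d_n(\frac12)<\frac14n^{-3/2}$,
\[
\sum_{n=1,3,\dots}n^\varepsilon d_n(\tfrac12)\le\frac1{10}+\frac18\int_1^\infty\tau^{\varepsilon-3/2}\,d\tau\le\frac25 .
\]
Now \eqref{bounds} and \eqref{poh} give $\frac12b_1^2\le\frac25b_1^2+C\varepsilon$. Thus every $b_n$ tends to $0$, so $\psi\rightharpoonup0$ in $H^{1/4}$. This space embeds compactly in $L^3$, so $m\to0$.

\emph{Step 2: $\|\psi\|_{L^2}/m\to\infty$.} The equation gives $\pi|n|^\alpha b_n=\int_\T\psi^3\cos nx\,dx$. For $0<\delta<\frac\pi2$, monotonicity and $\psi\cos x\ge0$ yield
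\[
\psi(\delta)\sin\delta\le\int_0^\pi\psi\cos x\,dx=\pi b_1\le m .
\]
So the points at distance at least $\delta$ from $\{0,\pi\}$ contribute only $O(m^3)=o(m)$ to $\int|\psi|^3$. Hence $\psi^3/m$ converges weakly to point masses $\frac12$ at $0$ and $-\frac12$ at $\pi$. It follows that $b_n/m\to\pi^{-1}|n|^{-1/2}$ for each odd $n$. Fatou's lemma and the divergence of the harmonic series give the claim.

\emph{Step 3: the count.} Both $1$ and $|\psi|$ belong to $X_+$, and
\begin{equation}\label{gram}
\cQ(1)=-6\|\psi\|_{L^2}^2,\qquad \cQ(1,|\psi|)=-6m,\qquad \cQ(|\psi|)\le-4\|\psi\|_{L^4}^4 .
\end{equation}
By \eqref{bounds} and Step 2, $\cQ$ is negative definite on their span for small $\varepsilon$. So $n(X_+)\ge2$.

In the other direction, concavity gives $2|n|^\alpha\ge|n+1|^\alpha+|n-1|^\alpha$ for $n\ne0$. For $h\in X_+\cap1^\perp$, this and Lemma \ref{PF} yield
\[
\cQ(h)\ge\cQ(h\cos x)+\cQ(h\sin x)\ge\cQ(h\cos x).
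\]
Since $h\cos x\in X_-$, we get $n(X_+\cap1^\perp)\le n(X_-)=1$. Therefore $n(X_+)=2$ and $n(X_+\cap1^\perp)=1$. Now $n(\cL)=3$ by \eqref{split}, $k_0=0$ by Lemma \ref{constraint}, and the wave is unstable by Lemma \ref{count}. The last assertion is \eqref{formula}.
\end{proof}

\begin{remark}\label{gap}
The proof of $n(\cL)=2$ in \cite[Lemma 2.9]{NLP} uses the second sentence of \cite[Proposition 2.4]{NLP}. That sentence bounds the sign changes of an eigenfunction by its position among the eigenfunctions that are even about a zero of the wave. Its source, \cite[Lemma 3.2]{HJ}, uses the position in the whole spectrum. The stronger bound fails for the waves above: the second such eigenfunction lies in $X_+$, so it changes sign at least four times.

No other choice of minimizer has index two. Every odd minimizer is equimeasurable with one of those treated here, and \eqref{gram} involves only Lebesgue norms. So $1$, $|\psi_0|$ and $\psi_0$ always span a negative subspace.
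\end{remark}

\section{Even periodic waves}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\psi_0=\psi\ge0$ be the even wave of Theorem \ref{exist}. By that theorem and Lemma \ref{PF}, it is single-lobe and $n(\cL)=n(L^2_{\rm even})=1$. The potential $c-6\psi^2$ increases strictly on $[0,\pi]$, so Corollary \ref{mean} gives
\begin{equation}\label{nokernel}
\ker\cL\cap X_0=\{0\}.
\end{equation}
If $1\in\Ran(\cL)$, the kernel is orthogonal to $1$. Then $z(\cL)=1$ by \eqref{nokernel} and Lemma \ref{PF}.

Differentiating $\cL\psi'=0$ gives $\cL\psi''=12\psi(\psi')^2$, so
\[
\cQ(\psi'')=12\int_\T\psi(\psi')^2\psi''\,dx=-4\int_\T(\psi')^4\,dx<0 .
\]
Since $\psi''\in X_0$, we have $n(X_0)=1$, whatever the value of $\omega_0$.

The linearization of \eqref{phi} at $\phi_0$ is the operator $\Pi_0\cL$ on $X_0$. Suppose that it annihilates $h\in X_0$, so that $\cL h$ is a constant $\kappa$. If $\kappa\ne0$, then Lemma \ref{constraint} with $X=L^2_{\rm even}$, $g=1$ and $w=h/\kappa$ gives $n(X_0)=0$, which is false. So $\kappa=0$, and $h=0$ by \eqref{nokernel}. Thus $\Pi_0\cL$ is invertible on $X_0$, and the implicit function theorem gives the family $\phi(\cdot,\omega,a)$.

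Differentiating \eqref{phi} gives $\Pi_0\cL\,\partial_\omega\phi=-\phi_0$. Moreover $Y=X_0\cap\phi_0^\perp$. By Lemma \ref{constraint}, $n(Y)=0$ if $\partial_\omega\|\phi\|_{L^2}^2\ge0$, and $n(Y)=1$ otherwise. Lemma \ref{count} completes the proof.
\end{proof}

\section{Discussion}

By Theorem \ref{odd}(a), the odd theorem of \cite{NLP} holds at a given wave exactly when its Morse index is two. For $\alpha<1$, the concavity argument of Section 3.4 applies at every speed and shows that the index is two or three. Both values occur. We have not determined the set of pairs $(\alpha,c)$ with $\alpha<1$ at which it is three. Nor have we proved that the $C^1$ branch exists at those waves. Wherever it does, \eqref{formula} is the correct stability criterion.

\begin{thebibliography}{99}
\bibitem{Ang} J. Angulo Pava, Nonlinear stability of periodic traveling wave solutions to the Schr\"odinger and the modified Korteweg--de Vries equations, J. Differential Equations 235 (2007).
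\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983).
\bibitem{CCM} X. Cabr\'e, G. Csat\'o and A. Mas, Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity, arXiv:2404.06462.
\bibitem{CJ} K. M. Claassen and M. A. Johnson, Nondegeneracy and stability of antiperiodic bound states for fractional nonlinear Schr\"odinger equations, J. Differential Equations 266 (2019).
\bibitem{CL} E. A. Coddington and N. Levinson, Theory of Ordinary Differential Equations, McGraw--Hill, 1955.
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, Circular planar graphs and resistor networks, Linear Algebra Appl. 283 (1998).
\bibitem{DK} B. Deconinck and T. Kapitula, On the spectral and orbital stability of spatially periodic stationary solutions of generalized Korteweg--de Vries equations, Fields Inst. Commun. 75 (2015).
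\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022).
\bibitem{FL} R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$, Acta Math. 210 (2013).
\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016).
\bibitem{FLieb} R. L. Frank and E. H. Lieb, Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality, Calc. Var. Partial Differential Equations 39 (2010).
\bibitem{HK} M. Haragus and T. Kapitula, On the spectra of periodic waves for infinite-dimensional Hamiltonian systems, Physica D 237 (2008).
\bibitem{HJ} V. M. Hur and M. A. Johnson, Stability of periodic traveling waves for nonlinear dispersive equations, SIAM J. Math. Anal. 47 (2015); arXiv:1303.4765.
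\bibitem{JZZ} Y. Jiang, X. Zeng and H. S. Zhou, Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\mathbb R$, arXiv:2611.20376.
\bibitem{KP} T. Kapitula and K. Promislow, Stability indices for constrained self-adjoint operators, Proc. Amer. Math. Soc. 140 (2012).
\bibitem{LZ} Z. Lin and C. Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, Comm. Pure Appl. Math. 75 (2022).
\bibitem{NLP} F. Natali, U. Le and D. E. Pelinovsky, Periodic waves in the fractional modified Korteweg--de Vries equation, arXiv:2006.14398. Statement numbers refer to the arXiv text.
\bibitem{Pel} D. E. Pelinovsky, Spectral stability of nonlinear waves in KdV-type evolution equations, in Nonlinear Physical Systems: Spectral Analysis, Stability, and Bifurcations, Wiley-ISTE, 2014.
\bibitem{RS} L. Roncal and P. R. Stinga, Fractional Laplacian on the torus, Commun. Contemp. Math. 18 (2016).
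\end{thebibliography}

\end{document}
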